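\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}
\newcommand{\bld}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Twisted Reeb Orbits from a Rayleigh Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ahni used twisted Rabinowitz--Floer homology to find a noncontractible periodic Reeb orbit on the quotient of a star-shaped hypersurface by a freely acting rotation of even order. We give a short proof which needs only Fourier series, the Arzel\`a--Ascoli Theorem and the fact that a finite-dimensional sphere is not contractible. It works for rotations of every order and gives sharp bounds for the period.
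\end{abstract}

\section{Introduction}

In this note, we give an elementary proof of B\"ahni's theorem on noncontractible periodic Reeb orbits \cite[Theorem~1.2]{Bah}, which is singled out as the main result in the extended account \cite{BahL}. The original proof first constructs twisted Rabinowitz--Floer homology \cite[Theorem~1.1]{Bah} and then computes an equivariant version of it. That construction is neither used nor reproved here.

A compact connected smooth hypersurface $\Sigma \subseteq \mathbb{C}^n \setminus \{0\}$ is called \bld{star-shaped} if every ray from the origin meets it exactly once, and transversally. As in \cite{Bah}, we equip $\Sigma$ with the contact form obtained by restricting
\begin{equation*}
	\lambda := \frac{1}{2}\sum_{j = 1}^n \big(y^j dx^j - x^j dy^j\big).
\end{equation*}
We write $R$ for its Reeb vector field and $\phi^R$ for the Reeb flow.

\begin{theorem}[Twisted Reeb Orbits]
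	\label{thm:twisted}
	Let $\Sigma \subseteq \mathbb{C}^n$ be a star-shaped hypersurface and let $r_0$ and $r_1$ be the minimum and the maximum of $|z|$ on $\Sigma$. Let $\varphi \in \mathrm{U}(n)$ and let $\theta$ be the least positive number for which $e^{-i\theta}$ is an eigenvalue of $\varphi$. Then there exist $x \in \Sigma$ and $\tau > 0$ such that
	\begin{equation*}
		\phi^R_\tau(x) = \varphi(x) \qquad \text{and} \qquad \tfrac{1}{2}\theta r_0^2 \leq \tau \leq \tfrac{1}{2}\theta r_1^2.
	\end{equation*}
\end{theorem}

Both bounds are attained on round spheres. The symmetry $\varphi(\Sigma) = \Sigma$ is needed only in order to pass to a quotient. Doing so gives the next statement, which for even $m$ is B\"ahni's theorem.

\begin{theorem}
	\label{thm:noncontractible}
	Fix integers $n,m \geq 2$ and integers $k_1,\dots,k_n$ coprime to $m$, and let $\mathbb{Z}_m$ act on $\mathbb{C}^n$ by the powers of
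	\begin{equation*}
		\varphi := \diag\big(e^{2\pi i k_1/m},\dots,e^{2\pi i k_n/m}\big).
	\end{equation*}
	For every invariant star-shaped hypersurface $\Sigma$, the Reeb flow on $\Sigma/\mathbb{Z}_m$ has a noncontractible periodic orbit. This orbit can be chosen to generate $\pi_1(\Sigma/\mathbb{Z}_m)$.
\end{theorem}

The idea is to divide the action of a twisted trigonometric polynomial by its mean energy (Section~\ref{sec:quotient}). This quotient is a function on a finite-dimensional sphere. Its critical points with bounded values subconverge to a Reeb trajectory as the degree tends to infinity (Section~\ref{sec:compactness}). Such critical points exist, since otherwise the gradient flow would allow us to contract a sphere in itself (Section~\ref{sec:existence}). Both theorems are deduced in Section~\ref{sec:orbits}.

Let us compare this with earlier work. Rabinowitz \cite{Rab} proved the existence of an orbit for $\varphi = \id$, and Girardi \cite{Gir} for $\varphi = -\id$ and $\Sigma = -\Sigma$. Since $\varphi^{m/2} = -\id$ for even $m$, Girardi's theorem already yields a noncontractible orbit in that case. For arbitrary $m$, Theorem~\ref{thm:noncontractible} is due to Abreu, Liu and Macarini \cite[Theorem~1.1]{ALM}, who use the symplectic homology of orbifold fillings. Granja, Karshon, Pabiniak and Sandon \cite{GKPS} obtain a periodic orbit on lens spaces, of unspecified homotopy class, from generating functions and the nonlinear Maslov index. If $\Sigma$ is not invariant, the point $x$ in Theorem~\ref{thm:twisted} is a leaf-wise intersection point, and closely related existence theorems go back to Ekeland and Hofer \cite{EH}. Our contribution is therefore the proof rather than the statements.

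Its ingredients come from two classical variational methods. The first is that of \cite{Rab}, from which we take the homogeneous Hamiltonian, the action at fixed mean energy and the approximation by trigonometric polynomials. There the critical points are produced by a cohomological index theory for circle actions. The second is the linking method of Rabinowitz and of Benci and Rabinowitz \cite{BR}, see also Hofer and Zehnder \cite{HZ}, from which we take the device of adding one positive direction to the negative subspace. In \cite{BR,HZ} it is applied to a fixed-period functional on the Sobolev space $H^{1/2}$. This calls for a Hamiltonian with suitable behaviour at zero and at infinity, a Palais--Smale condition and an infinite-dimensional degree. The simplification here is to link directly for the quotient, on the $L^2$-unit sphere. All the inequalities can then be read off from the eigenvalues of $i\frac{d}{dt}$, uniformly in the degree, and neither the index theory nor the infinite-dimensional critical point theory is required.

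\section{The Twisted Rayleigh Quotient}
\label{sec:quotient}

In Sections~\ref{sec:quotient}--\ref{sec:existence} we keep the notation of Theorem~\ref{thm:twisted} and abbreviate
\begin{equation*}
	a := \tfrac{1}{2}\theta r_0^2 > 0, \qquad b := \tfrac{1}{2}\theta r_1^2, \qquad I := [0,1].
\end{equation*}
In terms of the Euclidean inner product $u \cdot v$ on $\mathbb{C}^n = \mathbb{R}^{2n}$, we have
\begin{equation*}
	\lambda_z(v) = \tfrac{1}{2}\, z \cdot iv \qquad \text{and} \qquad d\lambda(u,v) = u \cdot iv.
\end{equation*}
Define $H \colon \mathbb{C}^n \to \mathbb{R}$ by $H(sx) := s^2$ for $x \in \Sigma$ and $s \geq 0$. Then $\Sigma = H^{-1}(1)$ and
\begin{equation}
	\label{eq:pinching}
	r_1^{-2}|z|^2 \leq H(z) \leq r_0^{-2}|z|^2 \qquad \forall z \in \mathbb{C}^n.
\end{equation}

\begin{lemma}
	\label{lem:H}
	The function $H$ is of class $C^1$, its gradient $\nabla H$ is globally Lipschitz with $\nabla H(0) = 0$, and $R = -i\nabla H$ on $\Sigma$.
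\end{lemma}

\begin{proof}
	Away from the origin, $H$ is smooth, and its gradient and Hessian are positively homogeneous of degree one and zero, respectively. By \eqref{eq:pinching}, $H$ is differentiable at the origin with $\nabla H(0) = 0$. So $\nabla H$ is continuous everywhere and has bounded derivative off the origin, hence is Lipschitz. The vector field $-i\nabla H$ is orthogonal to $\nabla H$ and thus tangent to $\Sigma$. Moreover, $d\lambda(-i\nabla H,\cdot) = -dH$ vanishes on $T\Sigma$, and Euler's identity gives $\lambda(-i\nabla H) = \frac{1}{2} z \cdot \nabla H = H = 1$ on $\Sigma$.
\end{proof}

Choose a unitary basis $v_1,\dots,v_n$ of $\mathbb{C}^n$ with $\varphi(v_j) = e^{-i\theta_j}v_j$, where
\begin{equation*}
	0 < \theta = \theta_1 \leq \dots \leq \theta_n \leq 2\pi.
\end{equation*}
The paths $e_{j,k}(t) := e^{-i(\theta_j + 2\pi k)t}v_j$, for $1 \leq j \leq n$ and $k \in \mathbb{Z}$, satisfy
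\begin{equation}
	\label{eq:modes}
	e_{j,k}(1) = \varphi(e_{j,k}(0)) \qquad \text{and} \qquad i\dot{e}_{j,k} = (\theta_j + 2\pi k)e_{j,k}.
\end{equation}
They form an orthonormal basis of the complex Hilbert space $L^2(I,\mathbb{C}^n)$, because they arise from the usual Fourier basis on multiplying the $j$-th coordinate by $e^{-i\theta_j t}$. On this space we use the real inner product $\langle \gamma,\eta \rangle := \int_0^1 \gamma \cdot \eta \, dt$ and its norm $\|\cdot\|$.

\begin{definition}[Twisted Rayleigh Quotient]
	For $N \geq 1$, let $E_N$ be the complex span of the $e_{j,k}$ with $|k| \leq N$. The \bld{twisted Rayleigh quotient} of degree $N$ is the function
	\begin{equation*}
		Q_N \colon E_N \setminus \{0\} \to \mathbb{R}, \qquad Q_N(\gamma) := \frac{\int_0^1 \gamma^*\lambda}{\int_0^1 H(\gamma)\,dt} = \frac{\frac{1}{2}\langle i\dot{\gamma},\gamma \rangle}{\int_0^1 H(\gamma)\,dt}.
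	\end{equation*}
\end{definition}

Note that $Q_N(s\gamma) = Q_N(\gamma)$ for all $s > 0$. By \eqref{eq:modes}, the map $\gamma \mapsto i\dot{\gamma}$ is a symmetric endomorphism of $E_N$. Writing $P_N$ for the orthogonal projection of $L^2(I,\mathbb{C}^n)$ onto $E_N$, we obtain from the quotient rule that
\begin{equation}
	\label{eq:gradient}
	\grad Q_N(\gamma) = \frac{i\dot{\gamma} - Q_N(\gamma)\,P_N\nabla H(\gamma)}{\int_0^1 H(\gamma)\,dt}.
\end{equation}
This vector field is locally Lipschitz on $E_N \setminus \{0\}$ by Lemma~\ref{lem:H}.

\section{Compactness of Sequences of Critical Points}
\label{sec:compactness}

\begin{proposition}[Compactness]
	\label{prop:compactness}
	If $Q_N$ has a critical value in $[a,b]$ for every $N \geq 1$, then $\phi^R_\tau(x) = \varphi(x)$ for some $x \in \Sigma$ and $\tau \in [a,b]$.
\end{proposition}

\begin{proof}
	Let $\gamma_N$ be a critical point of $Q_N$ with value $\tau_N \in [a,b]$. After rescaling it, we have by \eqref{eq:modes} and \eqref{eq:gradient}
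	\begin{equation}
		\label{eq:critical}
		\dot{\gamma}_N = -i\tau_N P_N\nabla H(\gamma_N), \qquad \int_0^1 H(\gamma_N)\,dt = 1, \qquad \gamma_N(1) = \varphi(\gamma_N(0)).
	\end{equation}
	Let $C$ be a Lipschitz constant for $\nabla H$. Then $\|\gamma_N\| \leq r_1$ by \eqref{eq:pinching}, and so $\|\dot{\gamma}_N\| \leq bCr_1$. The Cauchy--Schwarz inequality yields
	\begin{equation*}
		|\gamma_N(t) - \gamma_N(t')| \leq bCr_1|t - t'|^{1/2} \qquad \forall t,t' \in I.
	\end{equation*}
	Every $\gamma_N$ meets the compact set $\Sigma$, because $H(\gamma_N)$ has mean value one. By the Arzel\`a--Ascoli Theorem, we may pass to a subsequence along which $\gamma_N \to \gamma$ uniformly on $I$ and $\tau_N \to \tau \in [a,b]$. As the $e_{j,k}$ form a basis,
	\begin{equation*}
		\|P_N\nabla H(\gamma_N) - \nabla H(\gamma)\| \leq C\|\gamma_N - \gamma\| + \|P_N\nabla H(\gamma) - \nabla H(\gamma)\| \to 0.
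	\end{equation*}
	Integrating the first equation in \eqref{eq:critical} and taking the limit, we find
	\begin{equation*}
		\gamma(t) = \gamma(0) - i\tau\int_0^t \nabla H(\gamma(s))\,ds \qquad \forall t \in I.
	\end{equation*}
	Thus $\gamma$ is of class $C^1$ with $\dot{\gamma} = -i\tau\nabla H(\gamma)$, and in particular $H(\gamma)$ is constant. This constant is one by the second equation in \eqref{eq:critical}. Hence $\gamma$ lies on $\Sigma$, and $\dot{\gamma} = \tau R(\gamma)$ by Lemma~\ref{lem:H}. For $x := \gamma(0)$, the third equation gives $\phi^R_\tau(x) = \gamma(1) = \varphi(x)$.
\end{proof}

\section{Existence of Critical Points}
\label{sec:existence}

\begin{proposition}[Existence]
	\label{prop:existence}
	For every $N \geq 1$, the function $Q_N$ has a critical value in $[a,b]$.
\end{proposition}

\begin{proof}
	Split $E_N = E^- \oplus E^+$ orthogonally, where $E^-$ is spanned by the $e_{j,k}$ with $k < 0$ and $E^+$ by those with $k \geq 0$. By \eqref{eq:modes}, the eigenvalues of $i\frac{d}{dt}$ are at most $0$ on $E^-$ and at least $\theta$ on $E^+$, and $e_{1,0} \in E^+$ has eigenvalue $\theta$. Let $S$ be the unit sphere of $E_N$ and consider the hemisphere
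	\begin{equation*}
		D := S \cap \{\gamma + se_{1,0} : \gamma \in E^-,\ s \geq 0\}.
	\end{equation*}
	It is a closed disc whose boundary is the sphere $S^- := S \cap E^-$ of dimension $2nN - 1$. On $S$, the denominator of $Q_N$ lies between $r_1^{-2}$ and $r_0^{-2}$ by \eqref{eq:pinching}. The numerator is at most $0$ on $S^-$, at most $\theta/2$ on $D$, and at least $\theta/2$ on $S \cap E^+$. Therefore
	\begin{equation}
		\label{eq:linking}
		Q_N \leq 0 \ \text{ on } S^-, \qquad Q_N \leq b \ \text{ on } D, \qquad Q_N \geq a \ \text{ on } S \cap E^+.
	\end{equation}
	So the set $U := \{\gamma \in S : Q_N(\gamma) < a\}$ contains $S^-$ and misses $E^+$. Denoting by $\gamma^-$ the component of $\gamma$ in $E^-$, we get a retraction
	\begin{equation*}
		\rho \colon U \to S^-, \qquad \rho(\gamma) := \gamma^-/\|\gamma^-\|.
	\end{equation*}

	Since $Q_N$ is invariant under scaling, the locally Lipschitz vector field $-\grad Q_N$ is tangent to the compact sphere $S$. It generates a continuous flow $(\psi_s)_{s \in \mathbb{R}}$ on $S$, along which $Q_N$ decreases at the rate $\|\grad Q_N\|^2$.

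	Suppose that there is no critical value in $[a,b]$. By compactness, there is $\varepsilon > 0$ with $\|\grad Q_N\|^2 \geq \varepsilon$ on $S \cap Q_N^{-1}([a,b])$. For $T > (b - a)/\varepsilon$, the inequalities \eqref{eq:linking} then imply
	\begin{equation*}
		\psi_T(D) \subseteq U \qquad \text{and} \qquad \psi_s(S^-) \subseteq U \quad \forall s \in [0,T].
	\end{equation*}
	The maps $\rho \circ \psi_s\vert_{S^-}$ form a homotopy from the identity of $S^-$ to a map that extends over the disc, namely by $\rho \circ \psi_T \colon D \to S^-$. Hence the sphere $S^-$ is contractible, which contradicts Brouwer's theorem \cite[Corollary~2.14]{Hat}.
\end{proof}

\section{Noncontractible Periodic Reeb Orbits on Quotients}
\label{sec:orbits}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
	Combine Propositions~\ref{prop:compactness} and~\ref{prop:existence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncontractible}]
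	As every $k_j$ is coprime to $m$, the group $\mathbb{Z}_m$ acts freely on $\Sigma$, and it preserves $\lambda$ because $\varphi$ is unitary. So the projection $\pi \colon \Sigma \to \Sigma/\mathbb{Z}_m$ is a covering map which intertwines the Reeb flows. With $x$ and $\tau$ from Theorem~\ref{thm:twisted}, the curve
	\begin{equation*}
		[0,\tau] \to \Sigma/\mathbb{Z}_m, \qquad t \mapsto \pi\big(\phi^R_t(x)\big)
	\end{equation*}
	is a periodic Reeb orbit. Its lift starting at $x$ ends at $\varphi(x) \neq x$, whereas contractible loops lift to loops. The orbit is therefore not contractible. Finally, $\Sigma \cong \mathbb{S}^{2n - 1}$ is simply connected, so $\pi_1(\Sigma/\mathbb{Z}_m)$ is identified with the deck group, and the class of the orbit corresponds to the generator $\varphi$.
\end{proof}

\begin{remark}
	Let $n \geq 2$ and let $G \subseteq \mathrm{U}(n)$ be any finite group which preserves $\Sigma$ and acts freely on it. Free homotopy classes of loops in $\Sigma/G$ correspond to conjugacy classes in $G$. Applying Theorem~\ref{thm:twisted} to each $\varphi \in G$ shows in the same way that every free homotopy class contains a periodic Reeb orbit of period at most $\pi r_1^2$.
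\end{remark}

\end{document}
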